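\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{center}
{\bf\Large Four skew lines and the $2$-torsion Brauer classes\\[2pt]
of a diagonal quartic surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
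\noindent We give a short proof of Ieronymou's theorem that three explicit
algebras represent the non-zero $2$-torsion Brauer classes of the complex
surface $x^4-y^4=z^4-w^4$. Over $\Q(\mu_8)$ one of these algebras ramifies
along just four skew lines, with residue $\sqrt2$. The theorem follows from
this fact, a symmetry of the surface and Riemann--Roch. The same argument
yields Ieronymou's criteria for the $2$-primary Brauer group of a diagonal
quartic surface over a number field to be algebraic.
\end{abstract}

\section{Introduction}

A Brauer class on a variety $X$ over a field $k$ is transcendental if it lies
outside $\Br_1(X)=\ker(\Br(X)\to\Br(\ov X))$. To use such a class in
arithmetic one usually needs an algebra that represents it. For the $K3$
surface
\[S:\quad x^4-y^4=z^4-w^4\]
the main theorem of Ieronymou's paper \cite[\S3]{Ier} supplies representatives
for all of $\Br(S_\CC)[2]$. It is restated below as Theorem~\ref{main}.

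The hard part is to show that the algebras are not zero. In \cite{Ier} this is
done by descent on the generic fibre of a genus one fibration. That argument
uses the Mordell--Weil group of the Jacobian, torsors under $\mu_2$ and under a
norm one torus, and cocycle calculations. The residues of two algebras must
also be checked along $24$ lines. A further argument, with Faddeev's exact
sequence and three tables of residues, determines the number fields containing
$i$ to which the classes descend. Creutz and Viray \cite{CV} later developed
descent on the generic fibre for general double covers of ruled surfaces.
Gvirtz and Skorobogatov \cite{GS} classified the Brauer groups of diagonal
quartics over $\Q$, working with the transcendental lattice rather than with
algebras.

We reverse the order of the arguments in \cite{Ier}. We show directly that the
classes do not descend to $\Q(\mu_8)$. Since the zero class does descend, they
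are not zero, and the descent on the generic fibre becomes unnecessary. We also
factorise the functions that occur in the algebras. One short residue
calculation, printed in full, then suffices for everything.

Several ingredients are known. The algebras are Ieronymou's, and the residues
that we compute can be read off from the second table in \cite[\S4]{Ier}. The
obstruction to descent in $H^2(k,\Pic(\ov X))$ is standard. It is studied by
Colliot-Th\'el\`ene and Skorobogatov in \cite{CTS1} and applied to diagonal
quartics in \cite{GS}. That a sum of four disjoint smooth rational curves on a
$K3$ surface is not divisible by $2$ is a case of a lemma of Nikulin
\cite{Nik}. We prove what we need of these facts, and assume no result of
\cite{Ier}.

Section 2 describes the obstruction in terms of residues, and Section 3 proves
the main theorem. Sections 4 and 5 deduce the main results of
\cite[\S\S4--5]{Ier}. We do not revisit the example on weak approximation in
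\cite[\S6]{Ier}.

\section{Notation and preliminaries}

From now on $k$ is a field of characteristic zero containing a primitive eighth
root of unity $\zeta$. Put $i=\zeta^2$, $\sqrt2=\zeta+\zeta^{-1}$ and
$\Gamma=\Gal(\ov k/k)$. Thus $i$ is a square and $-1$ is a fourth power in $k$.
A bar denotes base change to $\ov k$, and $a\sim b$ means that $a/b$ is a
square. We use the following textbook facts.

\smallskip
\noindent{\it Symbols} \cite[XIV, \S2]{Serre}. Over a field containing $k$, the
Brauer classes $(a,b)_n$, for $n=2,4$, are bimultiplicative, antisymmetric and
killed by $n$. They satisfy
\[(a,-a)_n=(a,1-a)_n=(a,b^2-ac^2)_2=0,\qquad (a^2,b)_4=(a,b^2)_4=(a,b)_2.\]
Signs inside a symbol can be ignored, because $-1$ is a fourth power.

\smallskip
\noindent{\it Residues} \cite[XII, \S3]{Serre}, \cite[\S1.4, \S3.7]{CTS2}. Let
$X/k$ be smooth, projective and geometrically integral, and let $Y$ be a prime
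divisor of $X$. The residue $\partial_Y:\Br(k(X))\to H^1(k(Y),\Q/\Z)$ factors
through the Brauer group of the completion $K_Y$ of $k(X)$. Suppose that a
class is given by a cocycle of a Galois extension that is unramified at $Y$,
with decomposition group $\Delta$. Applying the valuation to the cocycle gives
an element of
\begin{equation}\label{def}
H^2(\Delta,\Z)=\Hom(\Delta,\Q/\Z)\subset H^1(k(Y),\Q/\Z),
\end{equation}
and this is the residue. If $\val_Y(a)=0$, then $\partial_Y(a,b)_2$ is the
class of $a^{\val_Y(b)}$ in $k(Y)^*/k(Y)^{*2}$. By Grothendieck's purity
theorem, $\Br(X)$ is the subgroup of $\Br(k(X))$ on which all residues vanish.

\smallskip
\noindent{\it $K3$ surfaces} \cite[Chapters 1, 2, 18]{Huy}. The group
$\Pic(\ov S)$ is free of rank $\rho\le20$, and $\Br(\ov S)[2]$ has order
$2^{22-\rho}$. A line on $\ov S$ has self-intersection $-2$. By Riemann--Roch,
a divisor $D$ of positive degree has $h^0(D)\ge2+D^2/2$.

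\medskip
Let $B$ be a sum of distinct geometrically integral prime divisors of $X$, and
let $d\in k^*$. We say that $\xi\in\Br(k(X))$ has \emph{ramification $(B,d)$}
if its residue is the square class of $d$ along each component of $B$, and is
trivial along every other prime divisor.

\begin{lemma}\label{obstruction}
Suppose that $\Pic(\ov X)$ is free of finite rank with trivial $\Gamma$-action.
Let $\xi$ have ramification $(B,d)$, where $d$ is not a square in $k$. If
$\ov\xi$ lies in the image of $\Br(X)$, then $B$ is divisible by $2$ in
$\Pic(\ov X)$.
\end{lemma}

\begin{proof}
Subtracting an element of $\Br(X)$ changes no residue, so we may assume that
$\ov\xi=0$. Then $\xi$ belongs to the first group in the complex
\[H^2(\Gamma,\ov k(X)^*)\xrightarrow{\ \dv\ }H^2(\Gamma,\Div(\ov X))
\longrightarrow H^2(\Gamma,\Pic(\ov X)).\]
By Shapiro's lemma the middle group is $\bigoplus_Y H^2(\Gamma_Y,\Z)$, where
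$Y$ runs over the prime divisors of $X$ and $\Gamma_Y$ is the stabiliser of a
component of $\ov Y$. By (\ref{def}), the $Y$-component of $\dv(\xi)$ is
$\partial_Y(\xi)$. Hence $\dv(\xi)=B\otimes\chi$, where $\chi$ is the quadratic
character of $k(\sqrt d)/k$. It follows that $[B]\otimes\chi$ vanishes in
\[H^2(\Gamma,\Pic(\ov X))=\Pic(\ov X)\otimes\Hom(\Gamma,\Q/\Z).\]
As $\chi$ has order $2$, the coordinates of $[B]$ in a basis of $\Pic(\ov X)$
are even.
\end{proof}

\section{The Brauer group over $\CC$}

\begin{theorem}[Ieronymou]\label{main}
Define functions on $S$ by
\begin{gather*}
t=\frac{x^2-y^2}{z^2-w^2},\qquad u=\frac{x-y}{z-w},\qquad
v=\frac{(t^3-u^2)(z+w)}{x-y},\\
G=u^2-t^3,\qquad F=v-i(t^2-1)u.
\end{gather*}
Then $\Br(S_\CC)[2]$ has exactly three non-zero elements, namely
\begin{align*}
\cA&=(FG,t+1)_2+(F,t+i)_2,\\
\cD&=(t,F^2G)_4+(FG,t+1)_2,\\
\cE&=(t,F^2G)_4+(F,t+i)_2.
\end{align*}
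\end{theorem}

Until the last step we work over $k$ and regard $\cA,\cD,\cE$ as elements of
$\Br(k(S))$. The equation of $S$ gives a second expression
\begin{equation}\label{t}
t=\frac{z^2+w^2}{x^2+y^2},
\end{equation}
so $t$ is a morphism $S\to\mathbb P^1$. Six of its fibres are skew
quadrilaterals whose sides are lines defined over $k$:
\[\begin{array}{ll@{\qquad}ll}
t=0:& x^2=y^2,\ z^2=-w^2; & t=\pm1:& x^2=tz^2,\ y^2=tw^2;\\[2pt]
t=\infty:& x^2=-y^2,\ z^2=w^2; & t=\pm i:& x^2=-tw^2,\ y^2=-tz^2.
\end{array}\]
For $\alpha^4=\beta^4=1$ and $\epsilon^4=-1$ we have the following lines on
$S$:
\[l_{\alpha,\beta}:\ x=\alpha y,\ z=\beta w;\qquad
m_\alpha:\ x=\alpha z,\ y=\alpha w;\qquad
n_\epsilon:\ x=\epsilon w,\ y=\epsilon z.\]
Put $M=\sum m_\alpha$ and $N=\sum n_\epsilon$. Each is a sum of four skew
lines. Let $\Phi=\sum l_{\pm i,\pm1}$ be the quadrilateral $t=\infty$.

We normalise the coordinates by $z-w=1$, so that forms in $x,y,z,w$ become
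functions on $S$.

\begin{lemma}\label{factor}
We have $(t,F^2G)_4=(u,G)_2$ and $G\sim1-tu^2$. Moreover
\begin{align*}
F\sim f&:=(x-y)(x-iy)(z+w)(z+iw)(xw-yz),\\
G\sim g&:=(x^2+y^2)(xw-yz)(xz-yw),\\
FG\sim h&:=(x-y)(x+iy)(z+w)(z+iw)(xz-yw).
\end{align*}
In particular $\cA,\cD,\cE$ are killed by $2$, and $\cA=\cD+\cE$.
\end{lemma}

\begin{proof}
Put $s=(z+w)/(x-y)$. Then $v=-sG$ and
\[(x-y,\ x+y,\ z-w,\ z+w)=(u,\ ts,\ 1,\ us).\]
So (\ref{t}) reads $t(u^2+t^2s^2)=1+u^2s^2$, that is, $s^2G=tu^2-1$. Also
$4(zw-txy)=(u^2s^2-1)-t(t^2s^2-u^2)=s^2G+tu^2-1$. Therefore
\begin{equation}\label{G}
s^2G=tu^2-1=2(zw-txy).
\end{equation}
Since $us=z^2-w^2$ and $tus=x^2-y^2$, it follows that
\begin{equation}\label{F}
\begin{split}
sF&=-2(zw-txy)-it(x^2-y^2)+i(z^2-w^2)\\
&=i\big((z+iw)^2-t(x+iy)^2\big).
\end{split}
\end{equation}
Substituting (\ref{t}) for $t$ on the right of (\ref{G}) and (\ref{F}) gives
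\[s^2G=\frac{2(xw-yz)(xz-yw)}{x^2+y^2},\qquad
sF=\frac{-2(z+iw)(xw-yz)}{x-iy}.\]
As $\pm2$ are squares, $G\sim g$ and $F\sim f$. Clearly $fg\sim h$.

By (\ref{F}) we have $(t,s^2F^2)_4=(t,sF)_2=0$. Using (\ref{G}) and then
$(tu^2,1-tu^2)_4=0$, we obtain
\[(t,F^2G)_4=(t,s^2G)_4=(t,1-tu^2)_4=-(u^2,1-tu^2)_4=(u,G)_2.\qedhere\]
\end{proof}

The factors of $g$ and $h$ cut out the following divisors on $S$:
\[\begin{array}{ll@{\qquad}ll}
x-\alpha y:&\sum_\beta l_{\alpha,\beta}, &
xw-yz:&M+\sum_\alpha l_{\alpha,\alpha},\\[3pt]
z-\beta w:&\sum_\alpha l_{\alpha,\beta}, &
xz-yw:&N+\sum_\alpha l_{\alpha,1/\alpha}.
\end{array}\]
Indeed each form vanishes on the lines listed, and the degrees agree. Adding up
modulo $2$, we find
\begin{equation}\label{div}
\dv(g)\equiv M+N+\Phi,\qquad
\dv(h)\equiv N+\textstyle\sum_\alpha l_{\alpha,i\alpha}.
\end{equation}

\begin{proposition}\label{residues}
The class $\cD$ has ramification $(N,\sqrt2)$.
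\end{proposition}

\begin{proof}
Let $Y$ be a prime divisor of $S_k$. Suppose first that $Y\subset\Phi$. Along
$Y$ the function $t$ has a pole, and $u$ has at most a simple pole. So
$-G/t^3=1-u^2/t^3$ and $(t+1)/t$ both restrict to $1$ on $Y$, and are fourth
powers in $K_Y$. Hence over $K_Y$ we have
\[\cD=(t,F^2t^3)_4+(Ft^3,t)_2=(t,F)_2+(F,t)_2=0.\]

Now suppose that $Y\not\subset\Phi$, so that $\val_Y(t)\ge0$. By
Lemma~\ref{factor},
\[\cD=(u,G)_2+(h,t+1)_2.\]

\noindent{\it The term $(u,G)_2$.} We have $G\sim1-tu^2$ and $G\sim1-t^3/u^2$.
So $G$ is a square in $K_Y$ if $u$ has a zero or a pole along $Y$. Otherwise
the residue is $u^{\val_Y(G)}$, which by (\ref{div}) is trivial unless
$Y\subset M+N$. On $m_\alpha$ it is $u=\alpha$, a square. On $n_\epsilon$ it is
$u=-\epsilon$.

\smallskip
\noindent{\it The term $(h,t+1)_2$.} If $t+1$ vanishes on $Y$, then $Y$ is a
line $z=\gamma x$, $w=\pm\gamma y$ with $\gamma^2=-1$. According to the sign,
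$h$ restricts to
\[\gamma^3(x^2-y^2)^2(x+iy)^2\qquad\text{or}\qquad\gamma^3(x-y)^2(x^2+y^2)^2.\]
Both are non-zero squares, so the residue is trivial. Otherwise the residue is
$(t+1)^{\val_Y(h)}$, which by (\ref{div}) is trivial unless $Y$ is $l_{1,i}$,
$l_{-1,-i}$ or some $n_\epsilon$. On the first two lines $t+1=1$. On
$n_\epsilon$ we have $t+1=1-\epsilon^2$.

\smallskip
Thus $\cD$ is unramified away from $N$, and its residue along $n_\epsilon$ is
\[-\epsilon(1-\epsilon^2)=-(\epsilon+\epsilon^{-1})=\pm\sqrt2\sim\sqrt2.\qedhere\]
\end{proof}

\begin{lemma}\label{pic}
The group $\Pic(\ov S)$ has rank $20$ and trivial $\Gamma$-action. Neither $N$
nor $\Phi$ is divisible by $2$ in it.
\end{lemma}

\begin{proof}
The first assertion is classical (cf.\ \cite{PS}). Three sides from each of the
six quadrilaterals span the negative definite lattice $A_3^{\oplus6}$. The
class $\Phi$ is orthogonal to this lattice and to itself, but not to a plane
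section $H$. So these $18$ lines, $\Phi$ and $H$ are independent. They are
defined over $k$, and $\Pic(\ov S)$ is free of rank at most $20$. Hence the
rank is $20$ and the action is trivial.

Suppose that $B\in\{N,\Phi\}$ is linearly equivalent to $2D$. Then $D$ has
degree $2$. If $B=N$, then $D^2=-2$, so we can take $D$ effective. As
$D\cdot n_\epsilon=-1$, it contains all four lines $n_\epsilon$. If $B=\Phi$,
then $D^2=0$ and $h^0(D)\ge2$, so we can take $D$ effective and passing through
a point of $\Phi$. It has intersection number $0$ with each side of $\Phi$, so
it contains every side that it meets, and hence all four. In both cases
$\deg D\ge4$, a contradiction.
\end{proof}

\begin{proposition}\label{descent}
If $\sqrt2$ is a square in $k$, then each of $\ov\cA,\ov\cD,\ov\cE$ is the
image of an element of $\Br(S_k)[2]$. Otherwise none of them is the image of an
element of $\Br(S_k)$.
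\end{proposition}

\begin{proof}
The automorphism $\sigma(x:y:z:w)=(\zeta y:\zeta x:z:w)$ of $S_k$ satisfies
\[\sigma^*t=-it,\quad \sigma^*u=-\zeta u,\quad \sigma^*G=iG,\quad
\sigma^*h=i\zeta^3f,\quad \sigma^*N=M.\]
So $\sigma^*\cD=(-\zeta u,iG)_2+(i\zeta^3f,-i(t+i))_2$, which by
Lemma~\ref{factor} becomes $\ov\cE$ over $\ov k$. Thus $\ov\cD,\ov\cE,\ov\cA$
are the images of the $2$-torsion classes
\[\cD,\qquad\sigma^*\cD,\qquad\cD+\sigma^*\cD.\]
By Proposition~\ref{residues} these have ramification $(B,\sqrt2)$ with $B=N$,
$M$, $M+N$ respectively. If $\sqrt2$ is a square, they lie in $\Br(S_k)$ by
purity.

We have $M=\sigma^*N$, and $M+N\equiv\Phi$ modulo $2\Pic(\ov S)$ by
(\ref{div}). So by Lemma~\ref{pic} none of the three divisors $B$ is divisible
by $2$ in $\Pic(\ov S)$. Lemma~\ref{obstruction} now gives the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{descent} with $k=\CC$, the three classes lie in
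$\Br(S_\CC)[2]$. Next take $k=\Q(\zeta)(T)$, where $T$ is a transcendence basis
of $\CC$ over $\Q$, so that $\ov k=\CC$. Since $\sqrt2$ is not a square in
$\Q(\zeta)$, it is not a square in $k$. So none of the three classes comes from
$\Br(S_k)$, and in particular none is zero. As their sum is zero, they are
distinct. Finally, $\Br(S_\CC)[2]$ has order $2^{22-20}=4$.
\end{proof}

\begin{remark}
The proof applies unchanged to any algebraically closed field of characteristic
zero in place of $\CC$. For $\ov\Q$ the set $T$ is empty.
\end{remark}

\section{$\Br(S)$ over number fields}

Proposition~\ref{descent} also gives the two main statements of
\cite[\S4]{Ier}.

\begin{theorem}\label{fields}
Let $L$ be a number field containing $i$. A non-zero element of $\Br(\ov S)[2]$
comes from $\Br(S_L)$ exactly when $\sqrt[4]2\in L$. Consequently $\Br_1(S_L)$
contains the whole $2$-primary part of $\Br(S_L)$ exactly when
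$\sqrt[4]2\notin L$.
\end{theorem}

\begin{proof}
By the remark above, the element is $\ov\cA$, $\ov\cD$ or $\ov\cE$. We apply
Proposition~\ref{descent} to $k=L(\sqrt2)$, which contains $\zeta$. If
$\sqrt[4]2\in L$, then $k=L$ and the element comes from $\Br(S_L)[2]$.

If $\sqrt[4]2\notin L$, then $\sqrt2$ is not a square in $k$. This is clear if
$k=L$, and otherwise its norm $-2$ is not a square in $L$. So the element does
not come from $\Br(S_k)$, and hence not from $\Br(S_L)$. The image of
$\Br(S_L)$ in $\Br(\ov S)$ then has no element of order $2$, so its $2$-primary
part is zero.
\end{proof}

\section{Other coefficients}

We end by recovering \cite[Theorem 5.2]{Ier}, with the same reduction to $S$ as
in that paper.

\begin{theorem}
Let $X/\Q$ be given by $a_0X_0^4-a_1X_1^4=a_2X_2^4-a_3X_3^4$ with
$a_j\in\Q^*$. Suppose that the subgroup of $\Q^*/\Q^{*4}$ generated by $-4$ and
the ratios $a_j/a_0$ does not contain $2$. Then the $2$-primary part of
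$\Br(X)/\Br_1(X)$ is zero.
\end{theorem}

\begin{proof}
Let $L$ be generated over $\Q(i)$ by fourth roots of the ratios, so that
$X_L\cong S_L$. The image of $\Br(X)$ in $\Br(\ov X)$ is contained in that of
$\Br(X_L)$. By Theorem~\ref{fields} it is enough to show that
$\sqrt[4]2\notin L$.

If $\sqrt[4]2\in L$, Kummer theory gives $2=ac^4$, where $a$ is a product of
the ratios and $c\in\Q(i)^*$. Since $c^4$ is rational, the argument of $c$ is a
multiple of $\pi/4$. So $c$ is a rational multiple of a power of $1+i$. As
$(1+i)^4=-4$, this contradicts the hypothesis.
\end{proof}

\end{document}
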